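# Gerstenhaber and Batalin–Vilkovisky structures on Ext with central coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalzig proved that Ext and Cotor over a bialgebroid, with coefficients in a braided commutative Yetter–Drinfeld algebra, are Gerstenhaber algebras. He also showed that Cotor is Batalin–Vilkovisky (BV) under an anti Yetter–Drinfeld condition and a stability condition. We prove the conjecture of Fiorenza and Kowalzig, which extends the first statement to monoidal categories with coefficients in both variables. No projectives, duals or finiteness are needed. For finite tensor categories we obtain BV structures without pivotality. For Hopf algebroids we replace both of Kowalzig's BV conditions by a weaker semisimplicity condition, which cannot be omitted.

## 1. Introduction

Let $k$ be a commutative ring and $\mathcal C$ a $k$-linear monoidal category. We take $\mathcal C$ strict and small, enlarging the universe if necessary. Opposite categories keep the order of tensor factors. A *commuting pair* $(X,Z)$ in the sense of [FK] consists of the following data.

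* A monoid $(Z,\mu,\iota)$ with natural maps $\sigma_M:Z\otimes M\to M\otimes Z$, not necessarily invertible, such that $\sigma_{\mathbf 1}=1$, $\mu\sigma_Z=\mu$ and
$$\sigma_{M\otimes N}=(1\otimes\sigma_N)(\sigma_M\otimes1),\quad \sigma_M(\mu\otimes1)=(1\otimes\mu)(\sigma_M\otimes1)(1\otimes\sigma_M),\quad \sigma_M(\iota\otimes1)=1\otimes\iota .$$
* A comonoid $(X,\Delta)$ with natural maps $\tau_M:M\otimes X\to X\otimes M$ satisfying the same axioms in $\mathcal C^{\rm op}$, and such that $\tau_Z=\sigma_X$.

A Gerstenhaber algebra is *BV* if it has an operator $B$ of degree $-1$ with $B^2=0$ and
$$\{a,b\}=(-1)^{p}\big(B(ab)-B(a)b-(-1)^paB(b)\big).\tag{1}$$
Throughout, $a$ and $b$ have degrees $p$ and $q$.

### Previous results

Kowalzig [K] treats $X=\mathbf 1$ over a bialgebroid. His BV theorem extends Menichi's theorem for Hopf algebras [M], and has a contramodule analogue [K2].

Fiorenza and Kowalzig [FK] define a cup product and a bracket on $\operatorname{Ext}_{\mathcal C}(X,Z)$, using loops of extensions as in Schwede's work [Sc]. They conjecture that this is a Gerstenhaber algebra under mild exactness conditions on $\otimes$. They prove this for modules over a bialgebroid, where they express the operations by operadic formulas extending those of [K]. In general they leave even bilinearity open.

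Schweigert and Woike [SW] construct $E_2$-structures for $X=\mathbf 1$ in finite tensor categories. In the pivotal case they obtain framed $E_2$-structures, hence BV structures, in particular on $\operatorname{Ext}(\mathbf 1,\mathbf 1)$ for unimodular pivotal categories.

For $X=Z=\mathbf 1$, cochain-level structures were built by Shoikhet [Sh] and by Lowen and Van den Bergh [LV]. Hermann [H, Question 5.2.15] asked when the loop bracket is a Gerstenhaber bracket. Volkov and Witherspoon [VW] proved that it is when $\mathbf 1$ has a projective power flat resolution.

### New results

Let $\mathcal C$ be an idempotent complete exact category, for instance an abelian one. Our exactness condition is the existence of a full subcategory $\mathcal F$ of "flat" objects such that:

* **(F1)** $\mathcal F$ contains $\mathbf 1$ and $X$, and is closed under $\otimes$, extensions and kernels of deflations. Every object of $\mathcal C$ receives a deflation from an object of $\mathcal F$.
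* **(F2)** If $S$ is a conflation with terms in $\mathcal F$, then $S\otimes M$ is a conflation for all $M\in\mathcal C$, and $M\otimes S$ is one for all $M\in\mathcal F$.

**Theorem A.** *For every commuting pair satisfying (F1) and (F2), the cup product and the loop bracket make $\operatorname{Ext}^\bullet_{\mathcal C}(X,Z)$ a Gerstenhaber algebra. It is the cohomology of a homotopy Gerstenhaber algebra.*

If $\otimes$ is biexact, take $\mathcal F=\mathcal C$, and there is no further hypothesis. This covers all tensor categories, and comodules over any bialgebra over a field.

For modules over a left bialgebroid $(U,A)$ with $U_\triangleleft$ projective over $A$, take the modules $M$ with $M_\triangleleft$ projective. With $X=A$ and $Z$ any braided commutative Yetter–Drinfeld algebra, this is the setting of Kowalzig's theorem on Ext.

**Theorem B.** *Let $(X,Z)$ be a commuting pair in a finite tensor category $\mathcal C$ over an algebraically closed field $k$. Let $\Phi$ be the double dual and $\psi:\Phi^r\cong\mathrm{id}$ a monoidal isomorphism, with $r\ge1$ invertible in $k$. If the associated twists $\theta_X\in\operatorname{End}(X)$ and $\theta_Z\in\operatorname{End}(Z)$ (see §6) are semisimple, then the Gerstenhaber algebra $\operatorname{Ext}^\bullet_{\mathcal C}(X,Z)$ is BV.*

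*In particular, $\operatorname{Ext}^\bullet_{\mathcal C}(\mathbf 1,\mathbf 1)$ is BV for every finite tensor category in characteristic zero. The same holds in any odd characteristic not dividing the order of the distinguished invertible object.*

For the last theorem let $(U,A,s,t,\Delta,\varepsilon)$ be a left bialgebroid. By an *antipode* we mean a unital algebra anti-endomorphism $S$ of $U$ with
$$St=s,\qquad S(u_{(1)})_{(1)}u_{(2)}\otimes_AS(u_{(1)})_{(2)}=1\otimes_AS(u),\qquad Ss\varepsilon=t\varepsilon S^2.\tag{2}$$
The antipode of a Hopf algebra, twisted by any character, is an example. So is an involutive antipode in the sense of [BS]. For a braided commutative Yetter–Drinfeld algebra $N$, put
$$\theta(n)=S(n_{(-1)})n_{(0)},\qquad O(j)=U^{\otimes_Aj}\otimes_AN,\qquad T=(S^2)^{\otimes j}\otimes\theta .$$

**Theorem C.** *If $O(j)=\ker(1-T)\oplus\operatorname{im}(1-T)$ for all $j$, then Kowalzig's Gerstenhaber algebra $H^\bullet_{\rm co}(U,N)$ is BV. The hypothesis holds in each of these cases:*

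1. *$S^2=1$ and $N=\ker(1-\theta)\oplus\operatorname{im}(1-\theta)$.*
2. *$S^2$ and $\theta$ have finite orders that are invertible in $k$.*
3. *$k$ is a field, and $S^2$ and $\theta$ are diagonalisable over $\bar k$.*

*Without the hypothesis the conclusion fails over every field, both for an example with $S^2=1$ and for an example with $\theta=1$.*

Here $H_{\rm co}(U,N)=\operatorname{Cotor}_U(A,N)$ when $U_\triangleleft$ is flat. In [K, §3.3] the anti Yetter–Drinfeld condition on $A$ yields an involutive antipode, and stability of $N$ means $\theta=1$. So Kowalzig's BV theorem is the case $T=1$.

**Methods and credit.** We absorb both coefficients into the unit of a two-sided Kleisli category, and resolve that unit by Quillen's small object argument. Monoidal Kleisli categories are classical. The use of the (co-)Hochschild complex of a resolution of the unit comes from [LV] and [VW], and the maps $h_a$ below are Volkov's homotopy liftings. Passing to invariants of a semisimple twist is an idea from [KK] and [LZZ].

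Complexes are graded cohomologically, the Koszul sign rule applies, and $\sim$ means equality up to a coboundary.

## 2. The loop bracket

Let $\mathcal S$ be the class of bounded acyclic complexes with terms in $\mathcal F$. Their cycle objects lie in $\mathcal F$ by (F1). Hence, by (F2), $\mathcal S$ is stable under tensoring with $\mathcal F$ on either side, and $S\otimes Z$ is acyclic for $S\in\mathcal S$.

A *resolution* of $X$ is a quasi-isomorphism $\pi:R\to X$ with $R$ bounded and in degrees $\le0$. It is *flat* if its terms lie in $\mathcal F$. Every quasi-isomorphism from a bounded complex to $X$ is dominated by a flat resolution. To see this, resolve by objects of $\mathcal F$ [Ke, §12] and truncate far to the left, which (F1) allows. Thus
$$\operatorname{Hom}_{D^b(\mathcal C)}(X,Y)=\operatorname{colim}_R\operatorname{Hom}_{K^b(\mathcal C)}(R,Y),\tag{3}$$
a filtered colimit over flat resolutions.

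A *presentation* of a class in $\operatorname{Ext}^n(X,Z)$ is a resolution $M\to X$ together with a cocycle $s:M\to Z$ of degree $n$. An $n$-extension is a presentation. Conversely, for $n\geq1$, pushing out along $s$ turns presentations functorially into extensions.

Consider a closed zigzag of presentations $(M_i,s_i)$. By (3) we can choose a flat resolution $R$, lifts $x_i:R\to M_i$, and for each arrow $f:M_i\to M_j$ a homotopy $H_f$ with $dH_f=fx_i-x_j$. The *monodromy* of the zigzag is
$$\Big[\sum\nolimits_f\pm s_jH_f\Big]\in\operatorname{Ext}^{n-1}(X,Z),$$
with signs given by the directions of the arrows. It is independent of the choices: after refining $R$, any two lifts are homotopic and every cocycle $R\to M_i$ of degree $-1$ is a coboundary. It is unchanged when consecutive arrows are composed.

This is Schwede's formula for the inverse of Retakh's isomorphism $\operatorname{Ext}^{n-1}\cong\pi_1\mathcal Ext^n$, with $R$ in place of a projective resolution. Indeed, that isomorphism sends an extension $G$ to the loop formed by the two obvious maps from the trivial extension to $\cdots\to G_0\to X\oplus X$, translated by Baer sum ([H, §3.1], [VW, §3]). The required homotopy is, up to signs, a lift $R\to G$. So the monodromy is $\pm[G]$.

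Now take flat presentations $(E,\pi,a)$ and $(F,\pi,b)$. Form the fibre products
$$S_1=(X\otimes E)\times_{(X\otimes Z)[p]}(F\otimes Z)[p],\qquad S_2=(X\otimes F)\times_{(X\otimes Z)[q]}(E\otimes Z)[q]$$
along $1\otimes a$, respectively $1\otimes b$, and $\pi\otimes1$. These are resolutions of $X\otimes X$. For extensions they are the Yoneda splices. Consider
$$E\otimes F\xrightarrow{f_1}S_1\xleftarrow{g_1}F\otimes E\xrightarrow{f_2}S_2\xleftarrow{g_2}E\otimes F,\tag{4}$$
with the following maps and cocycles $s_i:S_i\to Z$:
$$\begin{aligned}
f_1&=(\tau_E(1\otimes\pi),\ \sigma_F(a\otimes1)),& g_1&=(\pi\otimes1,\ 1\otimes a),& s_1&=(-1)^{pq}\mu(b\otimes1)\mathrm{pr}_2,\\
f_2&=(\tau_F(1\otimes\pi),\ \sigma_E(b\otimes1)),& g_2&=(\pi\otimes1,\ 1\otimes b),& s_2&=\mu(a\otimes1)\mathrm{pr}_2 .
\end{aligned}$$
The $f_i$ land in the fibre products because $\sigma_X=\tau_Z$. Since $\mu\sigma_Z=\mu$,
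$$s_1f_1=s_2g_2=\mu(a\otimes b),\qquad s_1g_1=s_2f_2=(-1)^{pq}\mu(b\otimes a).$$
The $f_i$ cover $\tau_X$, the $g_i$ cover the identity, and $\tau_X\Delta=\Delta$. So pulling (4) back along $\Delta$ gives a loop of presentations. It is the hexagon of [FK, §1], with consecutive arrows composed and Koszul signs made explicit.

The first vertex presents the *cup product*. Choose lifts $u,v$ from $R$ to the pullbacks of $E\otimes F$ and $F\otimes E$, and homotopies with
$$dH_1=f_1u-g_1v,\qquad dH_2=f_2v-g_2u.\tag{5}$$
The *loop bracket* is the monodromy, normalised by a sign:
$$\{a,b\}=(-1)^q[s_1H_1+s_2H_2].$$

## 3. Absorbing the coefficients

Let $\mathcal C_Z$ be the Kleisli category of the monad $-\otimes Z$. It has the objects of $\mathcal C$, morphisms $\mathcal C_Z(M,N)=\mathcal C(M,N\otimes Z)$, and composition $(1\otimes\mu)(g\otimes1)f$. For $f:M\to N\otimes Z$ and $f':M'\to N'\otimes Z$ set
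$$f\boxtimes f'=(1\otimes1\otimes\mu)(1\otimes\sigma_{N'}\otimes1)(f\otimes f').$$

**Lemma 1.** *This makes $\mathcal C_Z$ monoidal and $\mathcal C\to\mathcal C_Z$ strict monoidal. The maps $\tau_M$ are natural for all morphisms of $\mathcal C_Z$.*

*Proof.* We have $1\boxtimes f'=1\otimes f'$ and $f\boxtimes1=(1\otimes\sigma_{M'})(f\otimes1)$. Both are functorial, the second because $\sigma$ is compatible with $\mu$ and $\iota$. The composite $(f\boxtimes1)\circ(1\boxtimes f')$ is $f\boxtimes f'$. By naturality of $\sigma$, the composite in the other order is
$$(1\otimes1\otimes\mu)(1\otimes\sigma_{N'\otimes Z})(f\otimes f')=(1\otimes1\otimes\mu\sigma_Z)(1\otimes\sigma_{N'}\otimes1)(f\otimes f')=f\boxtimes f'.$$
Associativity and unitality follow from the formulas for $\sigma_{M\otimes N}$ and $\sigma_{\mathbf 1}$. Finally, since $\sigma_X=\tau_Z$,
$$\tau_N\circ(f\boxtimes1_X)=(\tau_N\otimes1)(1\otimes\tau_Z)(f\otimes1)=\tau_{N\otimes Z}(f\otimes1)=(1\otimes f)\tau_M=(1_X\boxtimes f)\circ\tau_M.\qquad\square$$

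We may therefore repeat the construction with the monoid $X$ in $\mathcal C_Z^{\rm op}$. Taking opposites again gives a monoidal category $\mathcal K$ with
$$\mathcal K(M,N)=\mathcal C_Z(M\otimes X,N)=\mathcal C(M\otimes X,N\otimes Z).$$
We write its product as $\otimes$ and suppress the strict monoidal functors $\mathcal C\to\mathcal C_Z\to\mathcal K$. The identities of $Z$ and $X$ give morphisms $\zeta:Z\to\mathbf 1$ and $\xi:\mathbf 1\to X$ in $\mathcal K$. The definition of $\boxtimes$ and its dual give
$$\zeta\otimes1_M=(1\otimes\zeta)\sigma_M,\quad\zeta\otimes\zeta=\zeta\mu,\qquad\xi\otimes1_M=\tau_M(1\otimes\xi),\quad\xi\otimes\xi=\Delta\xi.\tag{6}$$

Let $\mathcal K_f\subset\mathcal K$ be the full subcategory on the objects of $\mathcal F$. Let $\mathcal N\subset K^b(\mathcal K_f)$ be the thick subcategory generated by $\mathcal S$. It is a two-sided tensor ideal. Put $\mathcal D=K^b(\mathcal K_f)/\mathcal N$.

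**Lemma 2.** *Let $\mathcal N$ be a thick subcategory of a triangulated category $\mathcal T$. Let $R_\alpha\to X$ be a cofiltered system of maps that are invertible in $\mathcal T/\mathcal N$. If $h=\operatorname{colim}_\alpha\mathcal T(R_\alpha,-)$ vanishes on $\mathcal N$, then $h\cong\operatorname{Hom}_{\mathcal T/\mathcal N}(X,-)$.*

*Proof.* The functor $h$ is cohomological, so it inverts all maps $Y\to Y'$ with cone in $\mathcal N$. Taking the colimit over these maps,
$$\operatorname{Hom}_{\mathcal T/\mathcal N}(X,Y)=\operatorname{colim}_\alpha\operatorname{colim}_{Y'}\mathcal T(R_\alpha,Y')=\operatorname{colim}_{Y'}h(Y')=h(Y).\qquad\square$$

**Proposition 3.** *Sending a flat presentation $(R,\pi,c)$ to $(\zeta c)\pi^{-1}\xi$ defines an isomorphism $\operatorname{Ext}^n_{\mathcal C}(X,Z)\cong\mathcal D(\mathbf 1,\mathbf 1[n])$.*

*Proof.* Let $\mathcal B\subset\mathcal C_Z$ be the full subcategory on $\mathcal F$, and put $\mathcal D'=K^b(\mathcal B)/\langle\mathcal S\rangle$. The functor $\mathcal C\to\mathcal C_Z$ has the right adjoint $Y\mapsto Y\otimes Z$. So for $Y\in K^b(\mathcal B)$, equation (3) gives
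$$\operatorname{colim}_R\operatorname{Hom}_{K^b(\mathcal B)}(R,Y)=\operatorname{Hom}_{D^b(\mathcal C)}(X,Y\otimes Z).$$
The right side vanishes on all shifts of $\mathcal S$, hence on $\langle\mathcal S\rangle$. Lemma 2 yields $\operatorname{Ext}^n(X,Z)\cong\mathcal D'(X,\mathbf 1[n])$.

The functor $\mathcal B\to\mathcal K_f$ has the left adjoint $M\mapsto M\otimes X$, whose unit at $\mathbf 1$ is $\xi$. Both functors are additive and preserve $\mathcal S$, so the adjunction descends to the Verdier quotients. Hence $\mathcal D'(X,\mathbf 1[n])\cong\mathcal D(\mathbf 1,\mathbf 1[n])$. $\square$

## 4. Resolving the unit

Let $\mathcal A$ be a small additive $k$-linear monoidal category, and $\mathcal N\subset K^b(\mathcal A)$ a thick two-sided tensor ideal. Adjoin formal direct sums to $\mathcal A$, with
$$\operatorname{Hom}\Big(\bigoplus M_i,\bigoplus N_j\Big)=\prod\nolimits_i\bigoplus\nolimits_j\mathcal A(M_i,N_j).$$
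Complexes of such sums form a monoidal dg category. Call a dg algebra $(Q,m,\eta)$ in it *admissible* if:

* **(Q1)** $\operatorname{Hom}(N,Q)$ is acyclic for all $N\in\mathcal N$, and the resulting map $\operatorname{Hom}_{K^b(\mathcal A)/\mathcal N}(\mathbf 1,\mathbf 1[n])\to H^n\operatorname{Hom}(\mathbf 1,Q)$, $f\mapsto\eta f$, is bijective.
* **(Q2)** The kernel of $\eta^*:\operatorname{Hom}(Q,Q)\to\operatorname{Hom}(\mathbf 1,Q)$ is acyclic.

For $a\in\operatorname{Hom}(\mathbf 1,Q)$ put $\ell_a=m(a\otimes1)$ and $\rho_a=m(1\otimes a)$. If $a$ is a cocycle, (Q2) gives a map $h_a:Q\to Q$, unique up to a coboundary, with
$$dh_a=\ell_a-\rho_a,\qquad h_a\eta=0 .$$
Since $d(h_ab)=ab-(-1)^{pq}ba$, the element
$$[a,b]_Q=(-1)^p\big(h_ab+(-1)^{pq}h_ba\big)\tag{7}$$
is a cocycle. Its class depends only on the classes of $a$ and $b$. Indeed, if $a=dc$ we may take $h_a=\ell_c-\rho_c$, and then (7) equals $\pm d(h_bc)$.

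**Proposition 4.** *There is an admissible $Q$ for which $H^\bullet\operatorname{Hom}(\mathbf 1,Q)$, with its product and the bracket (7), is the cohomology of a homotopy Gerstenhaber algebra.*

*Proof.* *Construction.* We build tensor algebras $Q_0=\mathbf 1\subset Q_1\subset\cdots$. For every chain map $c:N\to Q_j$ with $N\in\mathcal N$, adjoin a generator $N[1]$. Give it the differential of the mapping cone of $c$, and extend as a derivation. This defines $Q_{j+1}$. Let $Q$ be the union.

A map from a bounded complex over $\mathcal A$ to $Q$ meets only finitely many words in the generators. So every chain map $N\to Q$ with $N\in\mathcal N$ factors through some $Q_j$, and is null-homotopic in $Q_{j+1}$. As $\mathcal N$ is closed under shifts, $\operatorname{Hom}(N,Q)$ is acyclic.

*Admissibility.* Give each generator a positive weight exceeding the weights of all words met by its attaching map. The weight of a word is the sum of the weights of its letters. The differential of a word is then its internal differential plus terms of smaller weight. Every nonempty word, with its internal differential, lies in $\mathcal N$.

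Thus $Q$ is a filtered union of finite sums of words $Q_\alpha\supset\mathbf 1$, each a subcomplex with $Q_\alpha/\mathbf 1\in\mathcal N$. The dual of Lemma 2 gives (Q1).

Put $\bar Q=Q/\mathbf 1$. For $n\ge1$ the weight filtration of $\bar Q^{\otimes n}$ is degreewise split, and its subquotients are sums of objects of $\mathcal N$. So $\operatorname{Hom}(\bar Q^{\otimes n},Q)$ is the limit of a surjective tower of acyclic complexes, and is acyclic. The case $n=1$ is (Q2).

*The Gerstenhaber structure.* The complexes $\operatorname{Hom}(Q^{\otimes n},Q)$ form a dg operad with multiplication. By [GV, GJ], the cup product and braces make its normalised Hochschild complex
$$C(Q)=\prod\nolimits_{n\ge0}\operatorname{Hom}(\bar Q^{\otimes n},Q)[-n]$$
a homotopy Gerstenhaber algebra, so its cohomology is a Gerstenhaber algebra. The projection $C(Q)\to\operatorname{Hom}(\mathbf 1,Q)$ is multiplicative. It is a surjective quasi-isomorphism, because the filtration by arity is complete and all factors with $n\ge1$ are acyclic.

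Take a cocycle of $C(Q)$ with arity zero component $a$. With the usual suspension signs, the cocycle equation in arity one says that its next component has the form $(-1)^ph_a$. The arity zero component of the bracket of two cocycles is therefore
$$(-1)^ph_ab-(-1)^{(p-1)(q-1)}(-1)^qh_ba=[a,b]_Q.\qquad\square$$

## 5. Proof of Theorem A

Take $\mathcal A=\mathcal K_f^{\rm op}$, with the ideal $\mathcal N$ of §3. Theorem A follows from Proposition 4 and the next result.

**Proposition 5.** *For every admissible $Q$, the isomorphism $\operatorname{Ext}^\bullet_{\mathcal C}(X,Z)\cong H^\bullet\operatorname{Hom}(\mathbf 1,Q)$ given by Proposition 3 and (Q1) is multiplicative. It carries the loop bracket to (7).*

*Proof.* In the opposite dg category, $Q$ is a dg coalgebra $(P,\delta,\epsilon)$. Put $\Psi=\operatorname{Hom}(P,-)$, a dg functor on bounded complexes over $\mathcal K_f$. For cocycles $a_0,b_0\in\Psi(\mathbf 1)$ of degrees $p,q$, the formulas of §4 become
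$$dh_{a_0}=(a_0\otimes1-1\otimes a_0)\delta,\qquad\epsilon h_{a_0}=0,\qquad[a_0,b_0]_Q=a_0h_{b_0}+(-1)^{pq+p+q}b_0h_{a_0}.$$
A flat presentation $(R,\pi,c)$ corresponds to $[\zeta c\lambda]$, where $\lambda\in\Psi(R)$ is any cocycle with $\pi\lambda\sim\xi\epsilon$.

Fix $E,F,R,u,v,H_1,H_2$ as in (5). Add to both $E$ and $F$ the contractible complex $X\xrightarrow{1}X$ in degrees $0,1$. Extend $\pi$ by the identity and $a,b$ by zero. The equations (5) remain true, and $\pi$ is now a degreewise split surjection with kernel in $\mathcal S$. Put $\bar a=\zeta a$ and $\bar b=\zeta b$.

*A loop of complexes of $k$-modules.* Define
$$\Sigma_1=\Psi(X\otimes E)\times_{\Psi(X)[p]}\Psi(F)[p],\qquad\Sigma_2=\Psi(X\otimes F)\times_{\Psi(X)[q]}\Psi(E)[q],$$
using $1\otimes\bar a$, respectively $1\otimes\bar b$, and $\pi$. Compose the second components in (4) with $1\otimes\zeta$. By (6) we get a loop
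$$\Psi(E\otimes F)\xrightarrow{f_1}\Sigma_1\xleftarrow{g_1}\Psi(F\otimes E)\xrightarrow{f_2}\Sigma_2\xleftarrow{g_2}\Psi(E\otimes F),$$
where now
$$\begin{aligned}
f_1&=(\tau_E(1\otimes\pi),\ \bar a\otimes1),&g_1&=(\pi\otimes1,\ 1\otimes\bar a),&s_1&=(-1)^{pq}\,\bar b\,\mathrm{pr}_2,\\
f_2&=(\tau_F(1\otimes\pi),\ \bar b\otimes1),&g_2&=(\pi\otimes1,\ 1\otimes\bar b),&s_2&=\bar a\,\mathrm{pr}_2 .
\end{aligned}$$
Each vertex maps onto $\Psi(X\otimes X)$ with acyclic kernel. Pull back along $\Delta:\Psi(X)\to\Psi(X\otimes X)$, so that the loop lies over $\Psi(X)$.

Let $L^n$ consist of the quadruples $(u',v',H_1',H_2')$ in these pullbacks, of degrees $n,n,n-1,n-1$, such that $u',v'$ have the same image in $\Psi(X)$ and $H'_1,H'_2$ have image zero. Give $L$ the differential
$$(du',\ dv',\ f_1u'-g_1v'-dH_1',\ f_2v'-g_2u'-dH'_2).$$
The map $L\to\Psi(X)$ is surjective, and its kernel is an extension of acyclic complexes. Moreover $(\bar a\otimes\bar b)u'$ and $s_1H'_1+s_2H'_2$ define chain maps from $L$ to shifts of $\Psi(\mathbf 1)$. Hence their classes are the same for all cocycles of $L$ lying over the class $[\xi\epsilon]$. We compare two such cocycles.

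*The first cocycle* is obtained by composing $u,v,H_1,H_2$ with $\lambda\in\Psi(R)$. The $H_i$ lie over zero because $R$ vanishes in positive degrees. This cocycle gives the cup product and $(-1)^q\{a,b\}$.

*The second cocycle.* Choose cocycles $\lambda_E\in\Psi(E)$ and $\lambda_F\in\Psi(F)$ with $\pi\lambda_E=\pi\lambda_F=\xi\epsilon$. Then $a_0=\bar a\lambda_E$ and $b_0=\bar b\lambda_F$ represent the two given classes. Put
$$u'=(\lambda_E\otimes\lambda_F)\delta,\qquad v'=(\lambda_F\otimes\lambda_E)\delta .$$
Both lie over $\xi\epsilon$, since $\xi\otimes\xi=\Delta\xi$. By (6),
$$f_1u'-g_1v'=\big((\tau_E(1\otimes\xi)-\xi\otimes1)\lambda_E,\ \lambda_F(a_0\otimes1-1\otimes a_0)\delta\big)=(0,\ \lambda_F\,dh_{a_0}).$$
Also $\pi\lambda_Fh_{a_0}=\xi\epsilon h_{a_0}=0$. So we may take $H'_1=(0,(-1)^p\lambda_Fh_{a_0})$, where the sign comes from the shift. Likewise we take $H'_2=(0,(-1)^q\lambda_Eh_{b_0})$. This cocycle gives the product $(a_0\otimes b_0)\delta$ and
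$$s_1H_1'+s_2H_2'=(-1)^{pq+p}b_0h_{a_0}+(-1)^qa_0h_{b_0}=(-1)^q[a_0,b_0]_Q.\qquad\square$$

## 6. Proof of Theorem B

Here $\mathcal F=\mathcal C$. We use standard facts about duals and finite tensor categories [EGNO]. Let $\Phi$ be the double dual for which $\mathcal C(M\otimes N,\mathbf 1)\cong\mathcal C(N\otimes\Phi M,\mathbf 1)$ naturally.

**The twists.** Let $\mathcal C^X$ be the category $\mathcal K$ formed with $Z=\mathbf 1$. The categories $\mathcal C_Z$, $\mathcal C^X$ and $\mathcal K$ inherit their duals from $\mathcal C$, so $\Phi$ extends compatibly to all three. The rule $\Theta(f)=\psi\,\Phi^r(f)\,\psi^{-1}$ is a monoidal automorphism of each, fixing the morphisms that come from $\mathcal C$. Define
$$\theta_Z=\Theta(\zeta)\in\mathcal C_Z(Z,\mathbf 1)=\operatorname{End}(Z),\qquad\theta_X=\Theta(\xi)\in\mathcal C^X(\mathbf 1,X)=\operatorname{End}(X).$$
An element $f\in\mathcal C(M\otimes X,Z)$, viewed in $\mathcal K(M,\mathbf 1)$, is the composite $\zeta f(1\otimes\xi)$. So $\Theta$ acts by $f\mapsto\theta_Zf(1\otimes\theta_X)$. By hypothesis this operator is diagonalisable.

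**An equivariant resolution.** From now on we work in $\mathcal C^{\rm op}$ and $\mathcal A=\mathcal K^{\rm op}$. We write $\psi$ also for the corresponding isomorphism $\Phi^r\to\mathrm{id}$ of $\mathcal C^{\rm op}$.

Choose a nonzero injective object $I_0$ of $\mathcal C^{\rm op}$. Form the algebra
$$I=\prod\nolimits_{j=0}^{r-1}\Phi^j(I_0\otimes I_0^\vee),$$
which is injective as an object. Shifting the factors cyclically, using $\psi$ on the last one, gives an algebra isomorphism $\varphi:\Phi I\to I$. Since $\psi$ is monoidal, $\psi_{\Phi M}=\Phi(\psi_M)$. Hence
$$\varphi\,\Phi(\varphi)\cdots\Phi^{r-1}(\varphi)=\psi_I.\tag{8}$$

Let $Q$ be the Amitsur dg algebra of $I$. Thus $Q^n=I^{\otimes(n+1)}$, the differential is the alternating sum of the insertions of the unit, and the product multiplies the two adjacent factors. It is an injective resolution of $\mathbf 1$, because the augmented complex becomes contractible under the faithful exact functor $I\otimes-$.

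Viewed over $\mathcal A$, it is admissible. Indeed, let $P$ be the corresponding projective resolution in $\mathcal C$. Then $\operatorname{Hom}_{\mathcal K}(P,M)=\operatorname{Hom}_{\mathcal C}(P\otimes X,M\otimes Z)$, and $P\otimes X$ is a projective resolution of $X$. This gives both acyclicity conditions. The map in (Q1), composed with that of Proposition 3, is the usual computation of Ext by this resolution.

Put $V_n=\operatorname{Hom}_{\mathcal A}(\mathbf 1,Q^{\otimes n})$. The natural rotation $\mathcal A(\mathbf 1,M\otimes N)\cong\mathcal A(\mathbf 1,N\otimes\Phi M)$, followed by $\varphi$, gives a chain automorphism $t$ of $V_n$ that moves the first factor to the end. The operator $T=t^n$ sends $f$ to $\varphi^{\otimes n}\Phi(f)$. By (8), $T^r=\Theta$. As $r$ is invertible in $k$, $T$ is diagonalisable.

Every $Q^{\otimes n}$ is an injective resolution of $\mathbf 1$. So multiplications and insertions of $\eta$ are quasi-isomorphisms between the $V_n$, and also between their invariant parts $V_n^T$. By naturality of rotation, on $V_2$ we have
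$$t(1\otimes g)=(g\otimes1)t\ \text{ for all }g,\qquad t(g\otimes1)=(1\otimes g)t\ \text{ if }\varphi\Phi(g)=g\varphi.\tag{9}$$
Also $t(\eta\otimes a)=a\otimes\eta$ and $t(a\otimes\eta)=\eta\otimes Ta$. For a cocycle $a$ we have $a\otimes\eta\sim\eta\otimes a$, since $m$ is a quasi-isomorphism. Applying $mt$ gives $Ta\sim a$. Hence $V_1^T\to V_1$ is a quasi-isomorphism.

**The operator.** For an invariant cocycle $a$, choose $w_a\in V_2^T$ with
$$dw_a=a\otimes\eta-\eta\otimes a,\qquad mw_a=0 .$$
It exists and is unique up to a coboundary, because the kernel of $m:V_2^T\to V_1^T$ is acyclic. Put $Ba=mtw_a$, which is a cocycle. If $a=dc$ with $c$ invariant, we may take $w_a=c\otimes\eta-\eta\otimes c$, and then $Ba=0$. So $B$ is a well-defined linear operator on cohomology.

**The identity (1).** Let $c,x$ be invariant cocycles. Using $h_c\eta=0$, we compute
$$d\big(m(h_c\otimes1)tw_x\big)=c\cdot Bx-m(\rho_c\otimes1)tw_x+(-1)^{|c|}h_cx .$$
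Therefore
$$m(\rho_c\otimes1)tw_x\sim c\cdot Bx+(-1)^{|c|}h_cx.\tag{10}$$
For a product we may take
$$w_{ab}=(-1)^{q(p-1)}(1\otimes\rho_b)w_a+(-1)^p(\ell_a\otimes1)w_b .$$
Indeed $mw_{ab}=0$, and $dw_{ab}=(a\otimes b-\eta\otimes ab)+(ab\otimes\eta-a\otimes b)$. Now use (9), the associativity relation $m(1\otimes\ell_a)=m(\rho_a\otimes1)$, and (10):
$$\begin{aligned}
B(ab)&=(-1)^{q(p-1)}m(\rho_b\otimes1)tw_a+(-1)^pm(\rho_a\otimes1)tw_b\\
&\sim(-1)^{q(p-1)}b\cdot Ba+(-1)^pa\cdot Bb+(-1)^{pq}h_ba+h_ab .
\end{aligned}$$
By graded commutativity, (7) and Proposition 5, this is (1).

**The identity $B^2=0$.** The complexes $C_n=V_{n+1}^T$ form a cyclic object, with the Hochschild faces and degeneracies and the cyclic operator $t^{-1}$. All faces and degeneracies are quasi-isomorphisms, so the normalised pieces $\bar C_n$ are acyclic for $n\ge1$. Hence $C_0$ maps quasi-isomorphically to the total complex $\bigoplus_n\bar C_n[n]$. That complex carries Connes' operator, which has square zero [L, §2.1].

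Connes' operator sends $a\in C_0$ to $\pm\eta\otimes a$. In $\bar C_1$ we have $\eta\otimes a=-dw_a$. Since $t^2=1$ on $V_2^T$, the Hochschild boundary of $w_a$ is $mw_a-mtw_a=-Ba$. So Connes' operator induces $\pm B$ in each degree, and $B^2=0$.

**The last assertions.** By [ENO], $\Phi^2$ is monoidally isomorphic to conjugation by the distinguished invertible object or its inverse. This object has finite order $l$, so we may take $r=2l$. For $X=Z=\mathbf 1$ both twists are the identity. $\square$

## 7. Proof of Theorem C

This section is independent of §§2–6, and $\tau$ and $\mu$ now have their meanings from [K].

By [K, §3.2], $O$ is an operad with identity $\mathbb 1$, multiplication $\mu$ and unit $e=1_N$. Its cohomology is $H_{\rm co}(U,N)$. Write $u$ for $(u,1_N)\in O(1)$, write $\cup$ for the cup product, and write $\circ$ for $\circ_1$ when the first argument has arity one. The defining formulas of [K] show:

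* $u\cup(v^1,\dots,v^q,n)=(u,v^1,\dots,v^q,n)$.
* $u\circ-$ is the diagonal action of $U$. Hence $u\circ v=uv$ and $u\circ(f\cup g)=(u_{(1)}\circ f)\cup(u_{(2)}\circ g)$.
* $(u\circ e)\cup f=s(\varepsilon u)\circ f$ and $f\cup(u\circ e)=t(\varepsilon u)\circ f$.

Define the Connes–Moscovici operator [CM] by
$$\tau(u\cup y)=Su\circ(y\cup\mathbb 1),\qquad\tau(n)=\tau(n\cup\mathbb 1)\circ e=\theta(n)\quad(n\in N).$$
It is well defined because $St=s$. It fixes $\mathbb 1$, $\mu$ and $e$, and $\tau u=Su$.

**Lemma 6.** *For $f\in O(p)$ and $g\in O(q)$ with $p\geq1$:*

* (a) $\tau(f\circ_ig)=\tau f\circ_{i-1}g$ *for* $2\le i\le p$.
* (b) $\tau(f\circ_1g)=\tau g\circ_q\tau f$ *for* $q\ge1$.
* (c) $\tau(f\circ_1g)=\tau^2f\circ_p\tau g$ *for* $q=0$.

*Proof.* (a) For $f=u\cup y$, both sides equal $Su\circ((y\circ_{i-1}g)\cup\mathbb 1)$.

(b) Let also $g=v\cup z$. Then $f\circ_1g=u_{(1)}v\cup(u_{(2)}\circ z)\cup y$. The second identity in (2) gives
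$$\tau(f\circ_1g)=Sv\circ S(u_{(1)})\circ\big((u_{(2)}\circ z)\cup(y\cup\mathbb 1)\big)=Sv\circ(z\cup\tau f)=\tau g\circ_q\tau f .$$

(c) First let $g=e$ and $f=u\cup v\cup y$, so that $p\geq 2$. The left side is $Sv\circ S(s\varepsilon u)\circ(y\cup\mathbb 1)$. By (b), $\tau^2f=Sv\circ(y\cup\mathbb 1\cup S^2u)$, so the right side is $Sv\circ t(\varepsilon S^2u)\circ(y\cup\mathbb 1)$. These agree by the third identity in (2).

For $n\in N$ put $\ell_n=\mu\circ_1n$ and $\rho_n=\mu\circ_2n$. Apply (b) to the identity $\ell_n\circ\mu=\mu\circ_1\ell_n$. This gives $\mu\circ_2\tau\ell_n=\tau\ell_n\circ\mu$. Inserting $e$ in the second slot gives $\tau\ell_n=\rho_{\tau n}$, and then $\tau^2\ell_n=\ell_{\tau n}$ by (a). For $p\ge2$ it follows that
$$\tau(f\circ_1n)=\tau\big((f\circ_1\ell_n)\circ_1e\big)=\tau^2(f\circ_1\ell_n)\circ_pe=(\tau^2f\circ_p\ell_{\tau n})\circ_pe=\tau^2f\circ_p\tau n .$$
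For $p=1$, apply this to $\mu\circ_1f$ to get $\tau\ell_{f\circ n}=\rho_{\tau^2f\circ\tau n}$, and insert $e$. $\square$

**Reduction to a cyclic operad.** Apply Lemma 6 repeatedly to $f\circ_ig$. For $q\ge1$, after $i$, $i+q$ and $p+q$ steps we obtain, respectively,
$$\tau g\circ_q\tau^if,\qquad\tau^{i+1}f\circ_p\tau^{q+1}g,\qquad\tau^{p+1}f\circ_i\tau^{q+1}g .$$
By (c), the last two formulas also hold for $q=0$. So the maps $\tau^{j+1}$ on $O(j)$ form an endomorphism of the operad with multiplication. It sends $u$ to $S^2u$ and $n$ to $\theta n$, and hence equals $T$.

Thus $O^T$ is an operad with multiplication on which $\tau$ satisfies (a), (b) and $\tau^{j+1}=1$, and fixes $\mathbb 1$ and $\mu$. In other words, it is a cyclic operad with multiplication. By Menichi's theorem [M], its Gerstenhaber algebra $H(O^T)$ is BV.

It remains to show that $O^T\to O$ is a quasi-isomorphism. On $O(j)$ the cofaces are $\delta_0f=\mu\circ_2f$, $\delta_if=f\circ_i\mu$ and $\delta_{j+1}f=\mu\circ_1f$. Lemma 6 gives $\tau\delta_0=\delta_{j+1}$ and $\tau\delta_i=\delta_{i-1}\tau$ for $i\ge1$. Put
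$$\beta=\sum_{i=0}^{j+1}(-1)^i\delta_i,\qquad\beta'=\sum_{i=0}^{j}(-1)^i\delta_i,\qquad\lambda=(-1)^j\tau,\qquad\Lambda=\sum_{i=0}^j\lambda^i .$$
These relations imply the usual identities $(1-\lambda)\beta=\beta'(1-\lambda)$ and $\beta\Lambda=\Lambda\beta'$, without any use of $\tau^{j+1}=1$. The complex $(O,\beta')$ is contractible, by inserting $e$ in the last slot. So $1-T=\Lambda(1-\lambda)$ is null-homotopic on $(O,\beta)$.

By hypothesis, $O=O^T\oplus\operatorname{im}(1-T)$ as complexes, and $1-T$ is bijective on the second summand. That summand is therefore acyclic. This proves the first assertion.

**The three cases.** In case 1, $\theta$ is $A$-linear and $T=1\otimes\theta$, so the decomposition of $N$ induces the required one of $O(j)$. In case 2, average over the powers of $T$. In case 3, $T$ is diagonalisable over $\bar k$ on $U^{\otimes_kj}\otimes_kN$, and hence on its quotient $O(j)$.

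**The counterexamples.** Let $k$ be any field. If (1) holds and $ab=0$, then
$$\{a,b\}=\pm B(a)b\pm aB(b).\tag{11}$$

*An example with $S^2=1$.* Let $U=k[x]$ with $x$ primitive. Let $M$ be the free $k[x]/(x^2)$-module on $m,m'$, with coaction
$$x^im\mapsto1\otimes x^im+x\otimes x^im',\qquad x^im'\mapsto1\otimes x^im'\qquad(i=0,1).$$
The action and the coaction commute, so $M$ is a Yetter–Drinfeld module. The algebra $N=k\oplus M$ with $M^2=0$ is a braided commutative Yetter–Drinfeld algebra.

Take $a=m'\in H^0$ and $b=[(x,1)]\in H^1$. Then $a\cup b=(x,m')=-\beta m$ is a coboundary, while $\{a,b\}=\pm xm'$. Since $Ba\in H^{-1}=0$, equation (11) would give $xm'\in m'N=km'$. This is false.

*An example with $\theta=1$.* Let $N=k$. Let $U=k\langle x,y,z\rangle$ be the connected graded Hopf algebra with $x,y$ primitive and
$$\Delta z=z\otimes1+1\otimes z+x\otimes y .$$
Here $H^0=k$, and $H^1$ is the space of primitive elements. The product $x\cup y=-\beta z$ is a coboundary, while $\{x,y\}=\pm(xy-yx)\notin kx+ky$. This again contradicts (11). $\square$

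In the second example $S^2$ fixes $x$ and $y$, and $S^2z=z-xy+yx$. So in positive characteristic the order of $S^2$ equals the characteristic. The invertibility assumption in case 2 therefore cannot be dropped either.
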